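# Explicit generators for the cohomology of quasi-Hamiltonian quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffrey represented the generators of the cohomology ring of the moduli space of flat $SU(N)$ connections on a surface by explicit equivariant differential forms. This moduli space is a reduced space of the quasi-Hamiltonian space $SU(N)^{2g}$. We extend her theorem to every compact quasi-Hamiltonian $K$-space, where $K$ is simple, simply connected and has no outer automorphism. We also prove that all these spaces are equivariantly formal. For each of the other simple groups both conclusions fail in general, and both hold once a short list of ordinary cohomology classes vanishes. This answers a question of Bott, Tolman and Weitsman for all simple groups.

## 1. Introduction

Let $K$ be a compact, simple, simply connected Lie group, and let $\beta$ be a central element. A quasi-Hamiltonian $K$-space [AMM] is a $K$-manifold $M$ with a 2-form $\omega$ and a moment map $\Phi:M\to K$. Put
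$$Y_\beta=\Phi^{-1}(\beta),\qquad \mathcal M_\beta=Y_\beta/K .$$
When $\beta$ is a regular value, $\mathcal M_\beta$ is a symplectic orbifold and $H^*(\mathcal M_\beta)=H^*_K(Y_\beta)$. (We use complex coefficients unless others are named.) The basic example is $M=K^{2g}$, with $\Phi$ the product of commutators. Here $\mathcal M_\beta$ is the moduli space of flat connections on a surface of genus $g$.

For this example, with $K=SU(N)$ and $\beta$ a generator of the center, Jeffrey ([J], Theorems 7.1 and 8.1) gave equivariant forms representing the generators $a_r,b_r^j,f_r$ of Atiyah and Bott [AB]. The $a_r$ are invariant polynomials, and the $b_r^j$ are equivariant extensions of the generators of $H^*(M)$. The $f_r$ do not come from $H_K^*(M)$. They are primitives of the pullbacks $\Phi^*\eta_Q$ of certain closed equivariant forms $\eta_Q$ on $K$, and she obtained them from a 2-chain in the bar complex of the free group. Huebschmann [H] and Meinrenken [M1] treated other groups, and the latter also treated surfaces with boundary.

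The most general result we know is that of Bott, Tolman and Weitsman ([BTW], Theorem 3). For compact $M$ they show that, *if* the forms $\Phi^*\eta_Q$ have primitives, then these primitives and $H^*_K(M)$ generate $H_K^*(Y_\beta)$. They observe that the hypothesis holds for $SU(2)$, where $\omega$ is the primitive. They leave open whether it follows from the definition of a quasi-Hamiltonian space in general.

We settle this question for simple groups. Theorem 4.1 gives an explicit primitive of $\Phi^*\eta_Q$, on every quasi-Hamiltonian space, for each polynomial $Q(\phi)=\operatorname{tr}(\operatorname{ad}\phi)^k$. These polynomials generate all invariant polynomials when $K$ is one of
$$SU(2),\quad Spin(2n+1),\quad Sp(n),\quad G_2,\quad F_4,\quad E_7,\quad E_8, \tag{1.1}$$
that is, when $K$ has no outer automorphism. For these groups and compact $M$, we show further that every class in $H^*(M)$ extends equivariantly. So $H^*_K(Y_\beta)$ is generated by three families $a,b,f$ just as in [J], with no hypothesis on $M$ beyond compactness (Theorem 7.1).

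For the remaining groups the same theorem requires only the vanishing of a few classes in ordinary cohomology. This covers $SU(N)^{2g}$, where our construction again gives all the $f_r$. One would like to drop that requirement too, but Theorem 8.1 shows that this is impossible for every simple group outside (1.1).

The main tool is a stable null-homotopy of $\operatorname{Ad}\Phi$ written in terms of $\omega$ and $d\Phi$. The existence of such a homotopy is implicit in the construction of twisted $\mathrm{Spin}_c$ structures by Alekseev and Meinrenken [AM]. The linear algebra we use for it is that of Livšic's characteristic functions [L]. Equivariant formality comes from counting critical points on a path space, in the manner of Gromoll and Meyer [GM], using the Morse theory of [BTW].

Section 2 reviews the background. Sections 3 and 4 construct the homotopy and the forms, and Section 5 determines which invariant polynomials they account for. Section 6 treats equivariant formality. The generators are given in Section 7, and Section 8 shows in what sense the results are sharp.

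## 2. Quasi-Hamiltonian spaces

Let $T\subset K$ be a maximal torus, of dimension $\ell$, with Weyl group $W$. Fix an invariant inner product on $\mathfrak k$, and let $\theta,\bar\theta$ be the left and right invariant Maurer–Cartan forms. For $\xi\in\mathfrak k$ put $\xi_M(m)=\frac{d}{dt}\big|_{0}\exp(t\xi)m$. The Cartan complex $\Omega_K^*(M)$ consists of equivariant polynomial maps $\phi\mapsto\alpha(\phi)$ from $\mathfrak k$ to $\Omega^*(M)$, with differential $d_K=d-\iota(\phi_M)$. We call $M$ *equivariantly formal* if $H_K^*(M)\to H^*(M)$ is onto.

*2.1 The definition*

**Definition 2.1.** A quasi-Hamiltonian $K$-space is a $K$-manifold $M$, not necessarily compact, with an invariant 2-form $\omega$ and an equivariant map $\Phi:M\to K$ such that
$$d\omega=-\tfrac1{12}\Phi^*\langle\theta,[\theta,\theta]\rangle,\qquad \iota(\xi_M)\omega=\tfrac12\Phi^*\langle\theta+\bar\theta,\xi\rangle, \tag{2.1}$$
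$$\ker\omega\cap\ker d\Phi=0. \tag{2.2}$$

Write $A=\operatorname{Ad}\Phi$ and $\sigma=\Phi^*\theta:TM\to\mathfrak k$. Then $\Phi^*\bar\theta=A\sigma$, and equivariance gives
$$\sigma(\xi_M)=(A^{-1}-1)\xi . \tag{2.3}$$
In [AMM], condition (2.2) is replaced by $\ker\omega=\{\xi_M:A\xi=-\xi\}$. That condition implies (2.2) by (2.3). Conversely, (2.1) shows that these $\xi_M$ lie in $\ker\omega$, and that for $v\in\ker\omega$ the element $\xi=-\frac12\sigma v$ satisfies $A\xi=-\xi$. Then (2.2) gives $v=\xi_M$.

We use three constructions from Sections 3–6 of [AMM].

* The *double* is the quasi-Hamiltonian $K\times K$-space $K^2$, with action $(g_1ug_2^{-1},g_2vg_2^{-1})$ on $(u,v)$ and moment map $(uvu^{-1},v^{-1})$.
* *Fusion* turns a $K\times K$-space into a $K$-space with the diagonal action, moment map $\Phi_1\Phi_2$ and 2-form $\omega+\frac12\langle\Phi_1^*\theta,\Phi_2^*\bar\theta\rangle$.
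* The *twist* $m\mapsto\Phi(m)\cdot m$ is an equivariant diffeomorphism preserving $\omega$ and $\Phi$.

*2.2 Transgression forms*

An invariant connection has a curvature $F$ and a moment $\mu$. For each invariant polynomial $Q$ the form $Q(F+\mu)$ is equivariantly closed ([BGV], Section 7.1). Consider the trivial principal $K$-bundle over $[0,1]\times K$, with $K$ acting by conjugation on the base and by left multiplication on the fibre. Give it the connection $s\theta$, where $s\in[0,1]$. For $Q$ of degree $k$, set
$$\eta_Q=\int_{[0,1]}Q(F+\mu)\in\Omega_K^{2k-1}(K). \tag{2.4}$$
Up to sign this is the closed form $\Phi_1^K(Q)$ of [J], Section 5.3. Let $x_Q\in H^{2k-1}(K)$ be the class of its value at $\phi=0$. Classically, $Q\mapsto x_Q$ identifies the invariant polynomials of positive degree, modulo decomposable ones, with the primitive classes of $K$. The primitive classes generate $H^*(K)$ and are dual to $\pi_*(K)\otimes\mathbb C$.

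*2.3 Extended moduli spaces*

Following [J], Section 8, put $e_\beta(\Lambda)=\beta\exp\Lambda$ and
$$X_\beta=\{(m,\Lambda)\in M\times\mathfrak k:\Phi(m)=e_\beta(\Lambda)\}.$$
Let $I$ be the radial homotopy operator on $\Omega^*_K(\mathfrak k)$. Since $e_\beta^*\eta_Q$ is closed and of odd degree, it equals $d_KI(e_\beta^*\eta_Q)$. So if $d_Kf=\Phi^*\eta_Q$, the form
$$f(X)=\mathrm{pr}_1^*f-\mathrm{pr}_2^*\,I(e_\beta^*\eta_Q) \tag{2.5}$$
is equivariantly closed on the smooth part of $X_\beta$. Near $\Lambda=0$, the map $\mathrm{pr}_1$ identifies $X_\beta$ with a neighbourhood of $Y_\beta$ in $M$. Thus (2.5) defines a class $[f]\in H^*_K(Y_\beta)$, even if $Y_\beta$ is singular.

**Theorem 2.2** ([BTW], Theorem 3, applied to $\beta^{-1}\Phi$). *Let $M$ be compact, and let $Q_1,\dots,Q_\ell$ be homogeneous generators of the invariant polynomials. Suppose that $d_Kf_i=\Phi^*\eta_{Q_i}$ for some $f_i\in\Omega_K^*(M)$. Then the ring $H_K^*(Y_\beta)$ is generated by the image of $H_K^*(M)$ and the classes $[f_i]$.*

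## 3. A stable null-homotopy

**Definition 3.1.** Let $V$ be a Euclidean or Hermitian vector space, and let $A$ be a smooth map from a manifold $M$ to the isometry group of $V$. A *realization* of $A$ is a Euclidean or Hermitian bundle $E$ over $M$, with a bundle map $\sigma:E\to M\times V$ and an automorphism $D$ of $E$, such that
$$D+D^*=\sigma^*\sigma,\qquad 1-\sigma D^{-1}\sigma^*=A^{-1}. \tag{3.1}$$
If $K$ acts on $M$, $V$ and $E$ preserving all these data, the realization is *equivariant*.

**Proposition 3.2.** *Let $M$ be a quasi-Hamiltonian space with an invariant Riemannian metric, and define $J$ by $\omega(v,w)=\langle v,Jw\rangle$. Then*
$$E=TM,\qquad\sigma=\Phi^*\theta,\qquad D=J+\tfrac12\sigma^*\sigma$$
*is an equivariant realization of $A=\operatorname{Ad}\Phi$.*

*Proof:* The first identity in (3.1) holds because $J$ is skew. If $Dv=0$, then $\frac12|\sigma v|^2=\langle Dv,v\rangle=0$. Hence $\sigma v=0$ and $Jv=0$, so $v=0$ by (2.2). Thus $D$ is invertible.

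The second equation in (2.1) reads $J\xi_M=-\frac12\sigma^*(1+A^{-1})\xi$. With (2.3), this gives
$$D\xi_M=-\sigma^*\xi. \tag{3.2}$$
Therefore $(1-\sigma D^{-1}\sigma^*)\xi=\xi+\sigma\xi_M=A^{-1}\xi$. $\square$

*Example 3.3.* On $M=SU(N)^{2g}$, the map $\Phi$ also has an equivariant realization in the standard representation $\mathbb C^N$. Apply Proposition 3.2 to $SU(N+1)^{2g}$, restrict to $M$ and complexify. The circle centralizing $SU(N)$ fixes $M$ pointwise, so the realization splits according to its weights. One weight space of $\mathfrak{su}(N+1)\otimes\mathbb C$ is $\mathbb C^N$.

**Lemma 3.4.** *An equivariant realization of $A$ determines a smooth path $g_t$ of equivariant automorphisms of $V\oplus E$, with $g_0=A\oplus(-1)$ and $g_1=1$.*

*Proof:* Put $D_t=1-t+tD$. By (3.1), $\operatorname{Re}\langle D_tv,v\rangle\ge(1-t)|v|^2$. Since $D_1=D$, the operator $D_t$ is invertible for all $t\in[0,1]$. Define automorphisms
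$$U_t=\begin{pmatrix}1&0\\ t\sigma^*&1\end{pmatrix}\begin{pmatrix}1&0\\0&-D_t^*\end{pmatrix}\begin{pmatrix}1&t\sigma\\0&1\end{pmatrix},$$
$$U'_t=\begin{pmatrix}1&t\sigma D^{-1}\\0&1\end{pmatrix}\begin{pmatrix}A^{-1}&0\\0&D_t\end{pmatrix}\begin{pmatrix}1&0\\ tD^{-1}\sigma^*&1\end{pmatrix}.$$
The two identities (3.1) say that
$$U_1=U'_1=\begin{pmatrix}1&\sigma\\ \sigma^*&D\end{pmatrix}.$$
Also $U_0=1\oplus(-1)$ and $U_0'=A^{-1}\oplus1$. Take $g_t=(U_t')^{-1}U_t$. $\square$

## 4. Construction of the forms

Let $V$ be an orthogonal or unitary representation of $K$, and suppose the map $A$ by which $\Phi$ acts on $V$ has an equivariant realization. Let $\nabla$ be the sum of the trivial connection on $V$ and an invariant connection on $E$, pulled back to $[0,1]^2\times M$. Write $(s,t)$ for the coordinates on the square. Regard the path $g_t$ as a single gauge transformation $g$ over $[0,1]^2\times M$, and put
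$$\widetilde\nabla=(1-s)\nabla+s\,g^{-1}\circ\nabla\circ g .$$
This connection is invariant. Let $\widetilde F$ and $\widetilde\mu$ be its curvature and moment, and define
$$f_k^V=\int_{[0,1]^2}\operatorname{tr}(\widetilde F+\widetilde\mu)^k\in\Omega_K^{2k-2}(M). \tag{4.1}$$
For the realization of Proposition 3.2 we write simply $f_k$. We also put $P_k(\phi)=\operatorname{tr}(\operatorname{ad}\phi)^k$.

**Theorem 4.1.** *Let $Q(\phi)=\operatorname{tr}_V\phi^k$. With the square suitably oriented, $d_Kf_k^V=\Phi^*\eta_Q$. In particular, on every quasi-Hamiltonian space,*
$$d_Kf_k=\Phi^*\eta_{P_k}.$$

*Proof:* The integrand in (4.1) is equivariantly closed. By Stokes' theorem, $d_Kf_k^V$ is a signed sum of its integrals along the four edges of the square.

On the edges $s=0$ and $t=1$, the connection is pulled back from $M$. On the edge $s=1$, it is equivariantly gauge equivalent to such a pullback. So on these three edges the integrand is pulled back from $M$, and its fibre integral is zero.

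On the edge $t=0$ we have $g=A\oplus(-1)$. The connection on $E$ is again a pullback and contributes nothing. The connection on $V$ is $d+sA^{-1}dA$, which is induced through $\Phi$ by the connection in (2.4). This edge therefore contributes $\pm\Phi^*\eta_Q$, and we orient the square to make the sign positive. $\square$

These forms have a simple meaning on the reduced space.

**Proposition 4.2.** *Let $\beta$ be a regular value and $k$ even. For a suitable metric and connection, $[f_k]$ is a nonzero multiple of $\mathrm{ch}_{k-1}(T\mathcal M_\beta)$.*

*Proof:* Along $Y_\beta$ we have $A=1$ and $\omega(\xi_M,v)=\langle\sigma v,\xi\rangle$, so $\omega$ is nondegenerate there. As in ordinary symplectic reduction, there is an invariant splitting $TM|_{Y_\beta}=H\oplus\mathfrak k\oplus\mathfrak k$. Here $H$ is the pullback of $T\mathcal M_\beta$, its $\omega$-orthogonal complement $\mathfrak k\oplus\mathfrak k$ carries the standard symplectic form, and $\sigma$ is the last projection.

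Choose the metric to be an orthogonal sum, standard on $\mathfrak k\oplus\mathfrak k$, with $J^2=-1$ on $H$. Choose the connection to preserve $H$ and $J$ and to be trivial on $\mathfrak k\oplus\mathfrak k$. Extend both invariantly to $M$. Each $g_t$ is then parallel along $Y_\beta$, so there $\widetilde F=F+g^{-1}\dot g\,ds\,dt$ and $\widetilde\mu=\mu$. Hence
$$f_k|_{Y_\beta}=\pm k\int_0^1\operatorname{tr}\big(g^{-1}\dot g\,(F+\mu)^{k-1}\big)\,dt .$$
On the three copies of $\mathfrak k$, the operator $g_t$ is a $3\times3$ matrix of scalars. Their contribution is a multiple of $P_{k-1}(\phi)$, which is zero since $k-1$ is odd. On $H$ we have $g_t=-(1-t+tJ)^{-1}(1-t-tJ)$, so $\int_0^1g^{-1}\dot g\,dt=-\pi J$. What remains is $\pm k\pi\operatorname{tr}_H\big(J(F+\mu)^{k-1}\big)$, a nonzero multiple of the equivariant Chern character form of $H$ in degree $2k-2$. $\square$

## 5. Traces in the adjoint representation

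Write $\equiv$ for equality modulo decomposable invariants.

**Lemma 5.1.** *Let $k$ be even.*

**(a)** *For $SU(n)$, $Spin(n)$ and $Sp(n)$ we have $P_k\equiv c\operatorname{tr}\phi^k$, with the trace taken in the standard representation. Here $c=2n$, $n-2^{k-1}$ and $2n+2^{k-1}$ respectively.*

**(b)** *If $K$ is exceptional and has a basic invariant of degree $k$, then $P_k$ is indecomposable.*

*Proof:* (a) If $\chi$ is the standard character, the adjoint character is $\chi(g)\chi(g^{-1})-1$ for $SU(n)$, and $\frac12(\chi(g)^2\mp\chi(g^2))$ in the other two cases. Put $g=\exp\phi$ and take the terms of degree $k$.

(b) The case $k=2$ is clear. The other even degrees, and the number $\nu$ of positive roots, are as follows.

| $K$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $k$ | 6 | 6, 8, 12 | **6**, 8, 12 | **6**, **8**, **10**, 12, 14, 18 | **8**, 12, 14, 18, 20, 24, 30 |
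| $\nu$ | 6 | 24 | 36 | 63 | 120 |

For the entries not in bold, $p=k-1$ is prime and $p^2>\nu$. We argue modulo $p$ on the flag manifold, an idea going back to Bott and Samelson [BS]. Identify the weight lattice with $H^2(K/T;\mathbb Z)$.

Suppose $P_{p+1}$ is decomposable. Its derivative along any $\lambda$ in the coroot lattice then lies in the ideal generated by the invariants of positive degree. As $H^*(K/T;\mathbb Z)$ is torsion free, we get $\sum_\alpha\alpha(\lambda)\alpha^p=0$ in that ring, the sum being over all roots. Hence
$$\Big(\sum_\alpha\alpha(\lambda)\alpha\Big)^p=0\quad\text{in }H^*(K/T;\mathbb F_p).$$
The map $\lambda\mapsto\sum_\alpha\alpha(\lambda)\alpha$ is the Killing form. Its determinant involves only the primes 2 and 3, and also 5 for $E_8$, so it is onto modulo $p$. Thus $p$ divides $\varpi_i^p$ for each fundamental weight $\varpi_i$. It follows that $\varpi_i^a/a!$ is $p$-integral for $a\le\nu<p^2$.

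Now put $z=\sum z_i\varpi_i$ and $\rho=\sum\varpi_i$ in the volume formula
$$\int_{K/T}e^{z}=\prod_{\alpha>0}\frac{\langle z,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.$$
The left side is a polynomial in the $z_i$ with $p$-integral coefficients. On the right, the numerator is a product of linear forms which are nonzero modulo $p$. The denominator is divisible by $p$, because there are coroots of every height less than the Coxeter number. This is a contradiction.

For the bold entries, restrict from $E_6,E_7,E_8$ to $Spin(2n)$ with $n=5,6,8$. Apart from trivial summands, the adjoint representation becomes $\mathfrak{so}(2n)$ plus two, two and one half-spin representations respectively. Let $\pm y_i$ be the eigenvalues of $\phi$ in the standard representation. Modulo the Pfaffian, a half-spin character is $2^{n-1}\prod\cosh(y_i/2)$. The Taylor series of $\log\cosh$ then gives
$$\operatorname{tr}_{\text{half-spin}}\phi^k\equiv 2^{n-2}\,\frac{(2^k-1)B_k}{k}\,\operatorname{tr}\phi^k$$
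modulo the Pfaffian, where $B_k$ is the Bernoulli number. Adding the contribution from (a), the coefficient of $\operatorname{tr}\phi^k$ in $P_k$ is $-18$ for $E_6$; it is $-12,-150,-252$ for $E_7$; and it is $-180$ for $E_8$. So the restriction of $P_k$ is indecomposable, and therefore so is $P_k$. $\square$

Consequently the invariant polynomials have a system of generators $Q_1,\dots,Q_\ell$ consisting of polynomials $P_k$ together with the following, which we call *residual*.

* For $SU(N)$: the polynomials $\operatorname{tr}\phi^k$ with $k$ odd and $3\le k\le N$.
* For $Spin(2n)$, $n\ge4$: the Pfaffian, and also $\operatorname{tr}\phi^k$ if $2n=2^{k-1}$ with $k$ even.
* For $E_6$: the basic invariants of degrees 5 and 9.

The groups (1.1) have no residual invariants.

## 6. Equivariant formality

**Theorem 6.1.** *For a compact quasi-Hamiltonian $K$-space $M$, the following are equivalent.*

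**(a)** *$\Phi^*x_Q=0$ in $H^*(M)$ for each residual invariant $Q$.*

**(b)** *$M$ is equivariantly formal.*

**(c)** *$\Phi^*\eta_Q$ is $d_K$-exact for every invariant polynomial $Q$.*

*Proof:* Clearly (c) implies (a). Assume (b). By the localization theorem, $H_K^*(M)$ injects into $H_T^*(M^T)$. On $M^T$ the map $\Phi$ takes values in $T$, while (3.2) shows that the image of $\sigma$ is orthogonal to $\mathfrak t$. So $\Phi$ is locally constant on $M^T$, and the pullback to $M^T$ of a class of odd degree vanishes. This gives (c).

Now assume (a). By the localization theorem, (b) will follow from
$$\dim H^*(M)\le\dim H^*(M^T). \tag{6.1}$$
Let $\mathcal P$ be the space of pairs $(\gamma,m)$, where $m\in M$ and $\gamma$ is a piecewise smooth path in $K$ from $e$ to $\Phi(m)$. We estimate $\dim H^{\le R}(\mathcal P)$ in two ways as $R\to\infty$.

*The fibration.* Normalize the roots so that $\operatorname{Ad}\exp\xi$ acts on the root spaces by $e^{\pm i\alpha(\xi)}$, and put $\lambda(\xi)=\frac1\pi\sum_{\alpha>0}|\alpha(\xi)|$ for $\xi\in\mathfrak t$. By Bott [B], the geodesic $\exp t\xi$, $0\le t\le 1$, has index $\lambda(\xi)+O(1)$. Moreover $H_*(\Omega K)$ has a basis indexed by the geodesics from $e$ to a fixed regular element of $T$, graded by index.

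Let $v>0$ be the volume of $\{\lambda\le1\}$, normalized so that the lattice $\ker\exp$ has covolume one. Counting lattice points gives $\dim H^{\le R}(\Omega K)=vR^\ell+O(R^{\ell-1})$.

By (a) and Theorem 4.1, $\Phi^*$ kills every primitive class of $K$. In the fibration $\Omega K\to\mathcal P\to M$, the generators of $H^*(\Omega K)$ transgress to the pullbacks of these classes. So the Serre spectral sequence degenerates, and
$$\dim H^{\le R}(\mathcal P)=\dim H^*(M)\,vR^\ell+O(R^{\ell-1}). \tag{6.2}$$

*The critical sets.* We use the following result of [BTW], summarized in Section 1.2 there. The space $\mathcal P$ is an increasing union of open sublevel sets of the energy of $\gamma$. Each is homotopy equivalent to a finite dimensional manifold of broken geodesics, on which the energy is a Morse function in the sense of Kirwan [K]. The negative normal bundles are oriented by torus actions without nonzero fixed vectors. The Morse inequalities, followed by passage to the union, give
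$$\dim H^{\le R}(\mathcal P)\le\sum_{\operatorname{ind}C\le R}\dim H^*(C), \tag{6.3}$$
where $C$ runs over the components of the critical set. Each $H^*(C)$ is finite dimensional.

By the first variation formula, $(\gamma,m)$ is critical exactly when $\gamma(t)=\exp t\xi$ and $\sigma^*\xi=0$ at $m$. By (3.2), the last condition means $\xi_M(m)=0$. The critical set is thus the union, over $\xi$ in the closed Weyl chamber, of the sets
$$C_\xi=K\times_{K_\xi}\big(M^\xi\cap\Phi^{-1}(\exp\xi)\big),$$
where $M^\xi$ is the zero set of $\xi_M$. Considering only variations with $m$ fixed, we see that every component of $C_\xi$ has index at least $\lambda(\xi)-O(1)$.

We claim that $\exp\xi$ takes only finitely many values when $C_\xi\ne\emptyset$. Take $m\in M^\xi$ with $\Phi(m)=\exp\xi$. Let $S$ be the identity component of the stabilizer of $m$ in $T$, so that $\exp\xi\in S$, and let $F$ be the component of $M^S$ through $m$. By compactness there are finitely many pairs $(S,F)$.

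Let $L$ be the centralizer of $S$, and let $L'\subset L$ be the connected subgroup with Lie algebra $\mathfrak l\cap\mathfrak s^\perp$. It is closed, because the inner product is a multiple of the Killing form, and $S\cap L'$ is finite. Now $\Phi(F)\subset L$, and $\sigma^*\mathfrak s=0$ along $F$ by (3.2). So $\Phi(F)$ lies in a single coset of $L'$. That coset meets $S$ in a finite set containing $\exp\xi$, which proves the claim.

*The count.* The relevant $\xi$ therefore lie in finitely many cosets of $\ker\exp$. Since $K_\xi$ and $M^\xi$ also take finitely many values, $\dim H^*(C_\xi)$ is bounded. Hence the $\xi$ which lie in a root hyperplane, or in a proper isotropy algebra of the $T$-action, contribute $O(R^{\ell-1})$ to (6.3).

For any other $\xi$ we have $C_\xi=K/T\times(M^T\cap\Phi^{-1}(\exp\xi))$. On a component $F$ of $M^T$, the map $\Phi$ is constant. The number of dominant $\xi$ with $\exp\xi=\Phi(F)$ and $\lambda(\xi)\le R+O(1)$ is $vR^\ell/|W|+O(R^{\ell-1})$. For each of them, $F$ contributes at most $|W|\dim H^*(F)$. Thus
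$$\dim H^{\le R}(\mathcal P)\le\dim H^*(M^T)\,vR^\ell+O(R^{\ell-1}).$$
Comparison with (6.2) gives (6.1). $\square$

## 7. Generators of the cohomology ring

**Theorem 7.1.** *Let $M$ be a compact quasi-Hamiltonian $K$-space and $\beta$ any central element. If $K$ is not one of the groups (1.1), assume that $\Phi^*x_Q=0$ in $H^*(M)$ for each residual invariant $Q$. Then every class in $H^*(M)$ has an equivariant extension. The ring $H_K^*(Y_\beta)$ is generated by*

**(a)** *the polynomials $Q_1,\dots,Q_\ell$;*

**(b)** *equivariant extensions of any set of ring generators of $H^*(M)$;*

**(f)** *for each $i$, the class of any primitive of $\Phi^*\eta_{Q_i}$.*

*These primitives exist, and for $Q_i=P_k$ one may take the form $f_k$ of (4.1). All the generators extend to the extended moduli space $X_\beta$, those of type (f) by formula (2.5).*

*Proof:* The extensions and the primitives exist by Theorem 6.1, and the formula for the primitives is Theorem 4.1. By the Leray–Hirsch theorem, the classes (a) and (b) generate $H_K^*(M)$. Now apply Theorem 2.2. $\square$

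With Proposition 4.2 this gives an intrinsic statement.

**Corollary 7.2.** *Let $K$ have no outer automorphism, let $M$ be compact, and let $\beta$ be a regular value. Then $H^*(\mathcal M_\beta)$ is generated by the image of $H_K^*(M)$ and the Chern classes of the symplectic orbifold $\mathcal M_\beta$.*

*Example.* Let $M=SU(N)^{2g}$. A product of commutators pulls back every primitive class to zero, so Theorem 7.1 applies. For (b) we may take the pullbacks of the $\eta_{Q_i}$ from the $2g$ factors. Example 3.3 and (4.1) give explicit primitives for all the polynomials $\operatorname{tr}\phi^r$, including the residual ones. Two primitives of the same form differ by a closed form on $M$. So we recover the generators $a_r,b_r^j,f_r$ of [J], up to a change of basic invariants and the addition to $f_r$ of polynomials in the $a$'s and $b$'s.

## 8. Sharpness

*8.1 Groups with outer automorphisms*

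**Theorem 8.1.** *The following conditions on $K$ are equivalent. In (ii)–(iv), $M$ ranges over all compact quasi-Hamiltonian $K$-spaces.*

**(i)** *$K$ has no outer automorphism.*

**(ii)** *The forms $\Phi^*\eta_Q$ are always exact.*

**(iii)** *$M$ is always equivariantly formal.*

**(iv)** *$H_K^*(\Phi^{-1}(e))$ is always generated by the image of $H_K^*(M)$ together with classes of even degree.*

*Proof:* By Theorems 6.1 and 7.1, (i) implies (ii), conditions (ii) and (iii) are equivalent, and they imply (iv). We show that (iv) fails when (i) does.

In that case $K$ has an involution $\kappa$ changing the sign of a basic invariant $Q$. We take $Q$ to be $\operatorname{tr}\phi^3$ for $SU(N)$, the Pfaffian for $Spin(2n)$, and the quintic invariant for $E_6$. Let $q$ be the degree of $x_Q$, which is odd. There is then a based map $\gamma:S^q\to K$ with $\gamma^*x_Q\neq0$ and $\kappa_*\gamma=-\gamma$ in $\pi_q(K)$.

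Compose the second action and the second moment map of the double with $\kappa$, and fuse. (For such twisted spaces see [M2].) In the coordinates $(u,w)=(u,\kappa(v))$ we obtain a quasi-Hamiltonian $K$-space $Z=K^2$, with action and moment map
$$g\cdot(u,w)=(gu\kappa(g)^{-1},gwg^{-1}),\qquad\Psi(u,w)=u\kappa(w)u^{-1}w^{-1}.$$
In $\pi_q(Z)=\pi_q(K)^2$ we have $\Psi_*(0,\gamma)=-2\gamma$. The orbit map through $(e,e)$ sends $\gamma$ to $(2\gamma,0)$. So the twist $\tau$ of $Z$ satisfies
$$\tau_*(0,\gamma)=(0,\gamma)-4(\gamma,0). \tag{8.1}$$

The map $h=\tau\times\tau^{-1}$ preserves $\Psi_1$, $\Psi_2$ and both 2-forms, so it is an automorphism of the fusion product $Z\times Z$. Let $M$ be the product of its mapping torus with a circle. Add to the fusion 2-form the area form of the base $S^1\times S^1$. This makes $M$ a compact quasi-Hamiltonian space with $\Phi=\Psi_1\Psi_2$.

Put $Y'=\{\Psi_1\Psi_2=e\}\subset Z\times Z$, a fibre of $\Phi^{-1}(e)$ over $S^1\times S^1$. Define
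$$j:S^q\to Y',\qquad j(x)=\big((\gamma(x),e),(e,e)\big).$$
By (8.1), four times the class of $j$ vanishes in $H_q(M;\mathbb Z)$. Hence the ring homomorphism
$$j^*:H_K^*(\Phi^{-1}(e))\to H^*(S^q)$$
sends the image of $H_K^*(M)$, and all classes of even degree, into $H^0(S^q)$. It remains to show that $j^*$ is nonzero in degree $q$.

The map $u_1u_2^{-1}:Y'\to K$ is equivariant for conjugation on $K$. The pullback $y\in H_K^q(Y')$ of $\eta_Q$ satisfies $j^*y=\gamma^*x_Q\ne0$.

For $z\in Y'$ we have $h(z)=\Psi_1(z)\cdot z$. On $EK\times_KY'$ this becomes $[\epsilon,z]\mapsto[\epsilon\Psi_1(z),z]$. This map is homotopic to the identity, because any two equivariant maps $EK\times Y'\to EK$ are equivariantly homotopic. So $h^*y=y$, and by the Wang sequence $y$ extends to $H_K^q(\Phi^{-1}(e))$. $\square$

*8.2 The classes which always vanish*

**Theorem 8.2.** *A primitive class $x\in H^{2k-1}(K)$ satisfies $\Phi^*x=0$ on every quasi-Hamiltonian $K$-space, compact or not, if and only if $x$ is a multiple of $x_{P_k}$.*

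*Proof:* One direction is Theorem 4.1. Suppose $x$ is not a multiple of $x_{P_k}$, and put $q=2k-1$. Then $5\le q\le\dim\mathfrak k-3$. In this stable range, the kernel of
$$\operatorname{Ad}_*:\pi_q(K)\otimes\mathbb C\to\pi_q(SO(\mathfrak k))\otimes\mathbb C$$
is the annihilator of $x_{P_k}$. So there is a smooth map $\gamma:S=S^q\to K$ with $\gamma^*x\ne0$ and $A=\operatorname{Ad}\gamma$ null-homotopic. We extend $\gamma$ to a moment map.

First we realize $A$. If $1-A_0^{-1}$ is invertible, then $A_0$ has the realization $E=\mathfrak k$, $\sigma=1$, $D=(1-A_0^{-1})^{-1}$. Realizations of $A_1$ and $A_2$ give one of $A_1A_2$ on $E_1\oplus E_2$, with
$$\sigma=(\sigma_1,\sigma_2),\qquad D=\begin{pmatrix}D_1&0\\ \sigma_2^*\sigma_1&D_2\end{pmatrix}.$$
Subdividing a null-homotopy writes $A$ as a product of maps close to $1$, and hence of maps close to $-1$. So $A$ has a realization $(E,\sigma,D)$ with $\sigma$ onto.

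Put $J=D-\frac12\sigma^*\sigma$ and $r=-D^{-1}\sigma^*:\mathfrak k\to E$. Then $J$ is skew, $r$ is injective, $\ker J\cap\ker\sigma=0$, and
$$\sigma r=A^{-1}-1,\qquad Jr=-\tfrac12\sigma^*(1+A^{-1}). \tag{8.2}$$
Write $E=r(\mathfrak k)\oplus E'$, and let $B$ be the total space of $E'\oplus T^*S$. On $M=K\times B$, with $K$ acting by left multiplication, define
$$\Phi(g;z,w,p)=g\,\gamma(z)\exp(\sigma w)\,g^{-1}\qquad(z\in S,\ w\in E'_z,\ p\in T_z^*S).$$
Along $\{e\}\times S$, identify $TM$ with $E\oplus TS\oplus T^*S$ by sending $\xi_M$ to $r\xi$. By (8.2), $\Phi^*\theta$ equals $\sigma$ on $E$. It vanishes on $T^*S$.

Equations (2.1) say that $d_K\omega$ is a given closed equivariant 3-form. Since $H_K^3(M)=H^3(S)=0$, that form has a primitive $\omega'+\langle\mu,\phi\rangle$. Adding $d_K\langle\mu,dg\,g^{-1}\rangle$ removes the second term. Thus some invariant 2-form $\omega$ satisfies (2.1).

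We may still add to $\omega$ any exact 2-form on $B$. Along $S$, such a form can take arbitrary values whose restriction to $TS$ is zero. Indeed, in fibre coordinates $y_i$ the value $\sum dy_i\wedge\alpha_i$ is attained by $d\sum y_i\alpha_i$, and these 1-forms can be patched by a partition of unity. Using (2.1) and (8.2) for the directions $r(\mathfrak k)$, we can therefore arrange the following along $S$:

* $\omega=\langle\cdot,J\cdot\rangle$ on $E$;
* $T^*S$ is $\omega$-orthogonal to $E\oplus T^*S$;
* $T^*S$ is paired with $TS$ in the standard way.

Let $v\in\ker\omega\cap\ker d\Phi$ at a point of $S$. Pairing with $T^*S$ shows that its $TS$ component is zero. Its $E$ component then lies in $\ker J\cap\ker\sigma=0$. Pairing with $TS$ gives $v=0$.

So (2.2) holds along $K\times S$, and hence on an invariant neighbourhood. This neighbourhood is a quasi-Hamiltonian space on which $\Phi^*x\ne0$. $\square$

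*Remark.* Two questions are left open. The space in Theorem 8.2 is not compact. For a primitive class moved by an automorphism $\kappa$, the double twisted by $\kappa$ is a compact example. We do not know whether a compact example exists for the residual invariant $\operatorname{tr}\phi^k$ of $Spin(2^{k-1})$, $k=6,8,\dots$. Nor have we classified the non-simple groups for which Theorem 8.1(ii) holds, although Sections 3 and 4 apply to them unchanged.

## References

[AB] Atiyah, M.F., Bott, R., The Yang–Mills equations over Riemann surfaces, *Phil. Trans. R. Soc. Lond.* **A 308** (1983), 523–615.

[AM] Alekseev, A., Meinrenken, E., Dirac structures and Dixmier–Douady bundles, *Int. Math. Res. Not.* (2012), 904–956.

[AMM] Alekseev, A., Malkin, A., Meinrenken, E., Lie group valued moment maps, *J. Diff. Geom.* **48** (1998), 445–495.

[B] Bott, R., An application of the Morse theory to the topology of Lie-groups, *Bull. Soc. Math. France* **84** (1956), 251–281.

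[BGV] Berline, N., Getzler, E., Vergne, M., *Heat Kernels and Dirac Operators*, Springer-Verlag, 1992.

[BS] Bott, R., Samelson, H., Applications of the theory of Morse to symmetric spaces, *Amer. J. Math.* **80** (1958), 964–1029.

[BTW] Bott, R., Tolman, S., Weitsman, J., Surjectivity for Hamiltonian loop group spaces, *Invent. Math.* **155** (2004), 225–251; arXiv:math/0210036.

[GM] Gromoll, D., Meyer, W., Periodic geodesics on compact Riemannian manifolds, *J. Diff. Geom.* **3** (1969), 493–510.

[H] Huebschmann, J., Extended moduli spaces and the Kan construction. II. Lattice gauge theory, arXiv:dg-ga/9506006.

[J] Jeffrey, L.C., Group cohomology construction of the cohomology of moduli spaces of flat connections on 2-manifolds, *Duke Math. J.* **77** (1995), 407–429.

[K] Kirwan, F.C., *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.

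[L] Livšic, M.S., *Operators, Oscillations, Waves (Open Systems)*, American Mathematical Society, 1973.

[M1] Meinrenken, E., Witten's formulas for intersection pairings on moduli spaces of flat $G$-bundles, *Adv. Math.* **197** (2005), 140–197.

[M2] Meinrenken, E., Convexity for twisted conjugation, *Math. Res. Lett.* **24** (2017), 1797–1818.
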